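\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{a4wide}

\newcommand{\cC}{{\cal C}}
\newcommand{\Rc}{R_{\rm crit}}
\newcommand{\Ec}{E_{\rm crit}}
\newcommand{\sect}[1]{\begin{center}{\large\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf ON THE RELIABILITY FUNCTION OF THE BSC:\\
A SHORT PROOF BY REVERSING THE UNION BOUND}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

We give a short proof of Burnashev's theorem on the reliability function
of the binary symmetric channel below the critical rate. Its main step is
an entropy inequality: if the maximal error probability of a code has an
exponent above the critical one, then the union bound for that code is
exact up to a factor $O(n)$.

\medskip

\sect{\S\;1. Introduction and main results}

Fix a binary symmetric channel (BSC) with crossover probability $0<p<1/2$,
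and put $q=1-p$. We write $W(y|x)$ for its transition probabilities, both on
letters and on words of $F^n=\{0,1\}^n$, and $d(x,y)$ for the Hamming
distance. The symbol $\log$ stands for the binary logarithm and $h$ for the
binary entropy. A code $\cC\subseteq F^n$ with $M$ words has the
{\it spectrum}
$$
B_d=M^{-1}\left|\{(x,x')\in\cC^2:\ d(x,x')=d\}\right|,\qquad 0\le d\le n.
$$
Let $P_e(R,n,p)$ be the least average error probability among codes with
$M\ge 2^{Rn}$. The {\it reliability function} is
$$
E(R,p)=\limsup_{n\to\infty}\frac1n\log\frac1{P_e(R,n,p)},\qquad R>0,
$$
and, as usual, $E(0,p)$ is its limit as $R\downarrow0$.

The channel enters through the quantities
$$
\begin{gathered}
z=2\sqrt{pq},\qquad t=\frac{\sqrt p}{\sqrt p+\sqrt q},\qquad
\omega_1=2t(1-t)=\frac z{1+z},\\
\Rc=1-h(t),\qquad
\Ec=t\log\frac tp+(1-t)\log\frac{1-t}q=h(t)-\log(1+z)>0.
\end{gathered}
$$
For $0\le\tau\le\alpha\le1/2$ let
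\begin{equation}\label{G}
G(\alpha,\tau)=2\,\frac{\alpha(1-\alpha)-\tau(1-\tau)}
{1+2\sqrt{\tau(1-\tau)}}.
\end{equation}
This function increases in $\alpha$ and decreases in $\tau$. Call the pair
$(\alpha,\tau)$ {\it admissible for} $R$ if $R=1-h(\alpha)+h(\tau)$. The
minimum $\omega_R$ of $G$ over such pairs is the second linear programming
bound \cite{MRRW}. It falls continuously and strictly from $1/2$ to $0$ as
$R$ runs over $[0,1]$. Define $R_2=R_2(p)$ by $\omega_{R_2}=\omega_1$. Since
$(t,0)$ is admissible for $\Rc$ and $G(t,0)=\omega_1<1/2$, we have
$0<R_2\le\Rc$.

Our aim is the main theorem of Burnashev's paper \cite{B15}.

\medskip

T h e o r e m \ 1. {\it Let $0<p<1/2$.}

1) {\it If $R_2\le R\le\Rc$, then}
\begin{equation}\label{line}
E(R,p)=1-\log\left(1+2\sqrt{pq}\right)-R.
\end{equation}

2) {\it If $0\le R\le R_2$, then for every pair $(\alpha,\tau)$ admissible
for $R$}
\begin{equation}\label{upper}
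E(R,p)\le 1-R-h(\omega)+\frac\omega2\log\frac1{4pq},\qquad
\omega=G(\alpha,\tau).
\end{equation}
{\it In particular, \eqref{upper} holds with $\omega=\omega_R$.}

\medskip

{\it Remark} 1. In \cite{B15} the bound \eqref{upper} is split into two
statements at the rate $R_0\approx0.305$, up to which $\alpha=1/2$ attains
$\omega_R$. For $R\le R_0$ it is stated with $\alpha=1/2$, and the number
$R+h(\omega_R)-1$ is also written as $\mu(R,1/2,\omega_R)$. For $R\ge R_0$ it
is minimized over $\alpha$, and a function $L(\omega)$ stands in place of
$h(\omega)$. The Appendix checks both identifications. The assertion there
that $R_0<R_2(p)$ for $p<p_0\approx0.0366$, where $R_2(p_0)=R_0$, holds
because $\omega_1$ is strictly increasing in $p$. Thus Theorem 1 contains all
three parts of \cite[Theorem~1]{B15}.

\medskip

Elias \cite{E} found $E(R,p)$ for $R\ge\Rc$. Below $\Rc$ the central object
is the Bhattacharyya union bound for maximum likelihood decoding,
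\begin{equation}\label{union}
P_e\le U(\cC)=\sum_{d\ge1}B_dz^d .
\end{equation}
To prove Theorem 1 one has to show that $U(\cC)$ is large and that
\eqref{union} can be reversed. Gallager \cite{G73} reversed it for the average
over random codes. For individual codes, Litsyn \cite{L} combined a lower
bound on the spectrum with Bonferroni's inequality. Barg and McGregor
\cite{BM} refined this, using a method of Burnashev, and obtained
\eqref{line} for $p\ge0.046$ with the help of a numerical check; see also
\cite{Ba}. The range of $p$ was then extended in \cite{B05,B06,B15}.

The argument in \cite{B15} starts from Litsyn's theorem, which rests on an
integral formula for the exponent of a Hahn polynomial. It controls multiple
coverings of channel outputs by a Johnson-type bound, a cleaning procedure and
a descent to smaller distances. It then evaluates the integral and applies the
straight-line bound of \cite{SGB}. We use none of these steps. The union bound
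is reversed instead by the following inequality, which holds at every length
and assumes nothing about the spectrum.

\medskip

T h e o r e m \ 2. {\it Let $\gamma>0$ and
$0<\varepsilon\le2^{-n(\Ec+\gamma)}$. If a code $\cC\subseteq F^n$ has a
decoder whose error probability is at most $\varepsilon$ for each codeword,
then}
\begin{equation}\label{reverse}
U(\cC)\le\frac{8(n+1)\log^2(1/p)}{\gamma^2\sqrt p}\;\varepsilon .
\end{equation}

We have not found Theorem 2 in the literature. Its ingredients are classical:
the weights in Gallager's bound with parameter one \cite{G68}, and the
subadditivity of entropy (Han's inequality, see \cite[Ch.~4]{BLM}).

That $U(\cC)$ is large follows from the next statement.

\medskip

T h e o r e m \ 3. {\it Let $0<\tau<\alpha\le1/2$, $\omega=G(\alpha,\tau)$
and $R>1-h(\alpha)+h(\tau)$. For large $n$, every code with $M\ge2^{Rn-1}$
satisfies
\begin{equation}\label{spec}
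\sum_{0<d\le\omega n+o(n)}B_d\,\omega^d(1-\omega)^{n-d}\ge M2^{-n-o(n)},
\end{equation}
where the terms $o(n)$ do not depend on the code.}

\medskip

In substance Theorem 3 is known. It is a truncated form of the bound on the
probability of undetected error due to Ashikhmin and Barg \cite{AB} and
Litsyn \cite{L}; see also \cite{B19}. We prove it in full, following their use
of the polynomial method of \cite{MRRW} and of Elias--Bassalygo averaging.
A one-sided estimate for ratios of consecutive values replaces the asymptotics
of Hahn polynomials. The idea of reading such ratios from a difference
equation comes from \cite{MRRW,KL}.

\medskip

{\it Remark} 2. After Proposition 1 in \cite[\S\,3]{B15}, the radius
$t(p,\delta)$ is replaced by $t_2(\delta,p)$ for all $\delta\le G(\alpha,\tau)$.
By their definitions these radii agree only for $\delta\ge\omega_1$, and we
could not see how the smaller distances are covered there. Theorem 2 treats
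all distances together, so the question does not arise here.

\medskip

{\it Remark} 3. The bound $\omega_R$ on the minimum distance has recently been
improved; see \cite{AG,Ba26}. We do not use these results. If they can be
extended to an estimate like \eqref{spec}, the argument of \S\,3 will carry
the improvement over to $E(R,p)$.

\medskip

We prove Theorem 2 in \S\,2, deduce Theorem 1 in \S\,3, and prove Theorem 3 in
\S\,4. The Appendix contains a one-letter calculation and the identities from
Remark 1.

\sect{\S\;2. Error probability and the union bound}

Let $\nu\ge0$ be a function on a finite set, with total mass $|\nu|$, and let
$P$ be a positive probability distribution on that set. Put
$$
D(\nu\|P)=\sum_y\nu(y)\log\frac{\nu(y)}{|\nu|P(y)},\qquad D(0\|P)=0.
$$
We use three standard properties of this divergence.

(a) It is homogeneous of degree one and convex in $\nu$. Hence it is
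subadditive in $\nu$.

(b) $|\nu|\log\bigl(1/P({\rm supp}\,\nu)\bigr)\le D(\nu\|P)\le
|\nu|\log(1/\min P)$. The first inequality is Jensen's.

(c) Let $e$ be an edge of the cube $F^n$ along coordinate $l$, identified with
$\{0,1\}$ by the value of that coordinate. For $x\in F^n$ and $\nu\ge0$ on
$F^n$ write $D_{e,x}(\nu)=D(\nu|_e\,\|\,W(\cdot|x_l))$. Then
$$
D(\nu\|W(\cdot|x))\le\sum_eD_{e,x}(\nu),
$$
with the sum over all edges. Indeed, for a random word $Y$ with law
$\nu/|\nu|$ the terms containing $W$ cancel. What remains is
$H(Y)\ge\sum_lH(Y_l\,|\,Y_j,\,j\ne l)$, which follows from the chain rule.

The constant $\Ec$ comes from an inequality for a single letter, proved in the
Appendix.

\medskip

L e m m a \ 1. {\it Let $A_0,A_1\ge0$. For $x,y\in\{0,1\}$ put
$$
T(y)=A_0\sqrt{W(y|0)}+A_1\sqrt{W(y|1)},\qquad
\nu_x(y)=A_x\sqrt{W(y|x)}\;T(y).
$$
Then}
\begin{equation}\label{letter}
\sum_{x}D(\nu_x\|W(\cdot|x))\le\Ec\sum_{y}T(y)^2 .
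\end{equation}

The plan is to spread a mass comparable to the union bound over the error
sets. These sets are small, so the mass has large divergence. By Lemma 1, an
edge of the cube supplies at most $\Ec$ per unit of mass, apart from a
correction caused by the two words decoded at its ends. The correction must
therefore be substantial, and it is controlled by the error probability.

\medskip

P r o o f \ o f \ T h e o r e m \ 2. Let $\varphi:F^n\to\cC$ be the decoder.
For $x\in\cC$ put $a_x(y)=\sqrt{W(y|x)}$, and define
$$
T(y)=\sum_{x\ne\varphi(y)}a_x(y),\qquad
S(y)=\sum_{x\ne\varphi(y)}a_x(y)^2,\qquad V=\sum_yT(y)^2 .
$$
The hypothesis gives $\sum_yS(y)\le M\varepsilon$.

1) {\it $V$ dominates the union bound.} Fix $y$ and list the numbers $a_x(y)$
as $a_1\ge\dots\ge a_M$. Then $T(y)\ge a_2+\dots+a_M$, and in particular
$(j-1)a_j\le T(y)$. Summing over ordered pairs of codewords, we get
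$$
\sum_{x\ne x'}\min\{W(y|x),W(y|x')\}=2\sum_{j\ge2}(j-1)a_j^2\le2T(y)^2 .
$$
Suppose $d(x,x')=d$. The outputs that differ from $x$ in exactly
$\lceil d/2\rceil$ of these $d$ positions show that
$$
\sum_y\min\{W(y|x),W(y|x')\}\ge
\binom d{\lceil d/2\rceil}p^{\lceil d/2\rceil}q^{\lfloor d/2\rfloor}
\ge\frac{\sqrt p}{n+1}\,z^d .
$$
Therefore
\begin{equation}\label{UV}
M\,U(\cC)\le\frac{2(n+1)}{\sqrt p}\,V .
\end{equation}

2) {\it The divergence is large.} Let $\nu_x(y)=a_x(y)T(y)$ if
$\varphi(y)\ne x$, and $\nu_x(y)=0$ otherwise. Then $\sum_x\nu_x(y)=T(y)^2$.
The support of $\nu_x$ has probability at most $\varepsilon$ under
$W(\cdot|x)$, so (b) and (c) give
\begin{equation}\label{large}
n(\Ec+\gamma)V\le\sum_{x\in\cC}D(\nu_x\|W(\cdot|x))
\le\sum_e\sum_{x\in\cC}D_{e,x}(\nu_x).
\end{equation}

3) {\it The contribution of one edge.} Fix an edge $e$ along coordinate $l$.
Let $\cC_e$ be $\cC$ without the words (one or two) decoded at the ends of
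$e$. On $e$ define
$$
T_e=\sum_{x\in\cC_e}a_x,\qquad
\nu'_x=\begin{cases}a_xT_e,&x\in\cC_e,\\0,&x\notin\cC_e,\end{cases}
\qquad \nu''_x=\nu_x-\nu'_x .
$$
For $y\in e$, the difference $T(y)-T_e(y)$ is either zero or a single term
$a_x(y)$ with $x\ne\varphi(y)$. So $0\le T-T_e\le\sqrt S$ on $e$. It follows
that $\nu''_x\ge0$ and $\sum_x\nu''_x=T^2-T_e^2\le2T\sqrt S$. By (b),
$$
\sum_xD_{e,x}(\nu''_x)\le2\log(1/p)\sum_{y\in e}T(y)\sqrt{S(y)} .
$$
Next, on $e$ we have $a_x(y)=c_x\sqrt{W(y_l|x_l)}$, where $c_x$ does not depend
on $y$. Let $A_0$ and $A_1$ be the sums of $c_x$ over the words of $\cC_e$ with
$x_l=0$ and $x_l=1$, respectively. Within each of these two groups the
functions $\nu'_x$ are proportional, so by homogeneity their divergences add.
Lemma 1 now gives
$$
\sum_xD_{e,x}(\nu'_x)\le\Ec\sum_{y\in e}T_e(y)^2\le\Ec\sum_{y\in e}T(y)^2 .
$$

4) {\it Summation.} Add the last two bounds, use subadditivity, and substitute
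into \eqref{large}. Each $y$ lies on $n$ edges, so the terms with $\Ec$ cancel.
By the Cauchy--Schwarz inequality,
$$
\gamma V\le2\log(1/p)\sum_yT(y)\sqrt{S(y)}
\le2\log(1/p)\sqrt{VM\varepsilon}.
$$
Thus $V\le4\gamma^{-2}\log^2(1/p)\,M\varepsilon$, and \eqref{UV} yields
\eqref{reverse}. $\qquad\Box$

\sect{\S\;3. Proof of Theorem 1}

Let $\Phi(R,\omega)=1-R-h(\omega)+\omega\log(1/z)$ denote the right-hand side
of \eqref{upper}. Its derivative in $\omega$ is $\log[\omega/((1-\omega)z)]$,
so it is smallest at $\omega_1$. Hence for $R\le\Rc$
\begin{equation}\label{Phi}
\Phi(R,\omega)\ge\Phi(R,\omega_1)=1-\log(1+z)-R\ge\Ec .
\end{equation}

P r o p o s i t i o n \ 1. {\it Let $0<R\le\Rc$ and $0\le\tau<\alpha\le1/2$.
Suppose that
\begin{equation}\label{cond}
R\ge1-h(\alpha)+h(\tau),\qquad \omega=G(\alpha,\tau)\ge\omega_1 .
\end{equation}
Then $E(R,p)\le\Phi(R,\omega)$.}

\medskip

P r o o f. By continuity of $\Phi$ we may assume that $\tau>0$ and that both
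inequalities in \eqref{cond} are strict. Indeed, if $\tau>0$, decrease it
slightly. If $\tau=0$, first make both inequalities strict by a slight increase
of $\alpha$ (for $\alpha=1/2$ they are strict already), and then take a small
positive $\tau$.

Write $\Phi=\Phi(R,\omega)$ and suppose that $E(R,p)>\Phi+\gamma$ for some
$\gamma>0$. For infinitely many $n$ there is then a code with at least $2^{Rn}$
words and average error probability at most $\varepsilon/2$, where
$\varepsilon=2^{-n(\Phi+\gamma)}$. Keep the words whose error probability is at
most $\varepsilon$, and reassign the decoding regions of the others
arbitrarily. The remaining code $\cC$ has $M\ge2^{Rn-1}$. By \eqref{Phi},
Theorem 2 applies to it, and
\begin{equation}\label{small}
U(\cC)\le O(n)\,2^{-n(\Phi+\gamma)} .
\end{equation}

On the other hand, $\theta=z(1-\omega)/\omega\le1$ because
$\omega\ge\omega_1$. So for $d\le\omega n+o(n)$
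$$
\frac{z^d}{\omega^d(1-\omega)^{n-d}}=\frac{\theta^d}{(1-\omega)^n}
\ge\frac{\theta^{\omega n+o(n)}}{(1-\omega)^n}
=z^{\omega n}2^{nh(\omega)-o(n)} .
$$
Theorem 3 therefore gives
$$
U(\cC)\ge M2^{-n}z^{\omega n}2^{nh(\omega)-o(n)}\ge2^{-n\Phi-o(n)},
$$
which contradicts \eqref{small}. $\qquad\Box$

\medskip

If $0<R\le R_2$, every pair admissible for $R$ has
$G(\alpha,\tau)\ge\omega_R\ge\omega_1$, and Proposition 1 gives \eqref{upper}.
For $R=0$ the only admissible pair is $(1/2,0)$, and we let $R\downarrow0$ with
$\alpha=1/2$. This proves part 2).

For part 1), take a pair admissible for $R_2$ with $G(\alpha,\tau)=\omega_1$.
It satisfies \eqref{cond} for every $R\in[R_2,\Rc]$, whence
$E(R,p)\le1-\log(1+z)-R$. The opposite inequality is the random coding bound
\cite{E}. Namely, for a uniformly random subset of $F^n$ of size
$M=\lceil2^{Rn}\rceil$, the mean of $U(\cC)$ equals
$$
(M-1)\,\frac{(1+z)^n-1}{2^n-1}\le M\left(\frac{1+z}2\right)^n,
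$$
and \eqref{union} applies. $\qquad\Box$

\sect{\S\;4. Lower bound for the spectrum}

Here we prove Theorem 3. Throughout, $n$ is large, and
$$
w=\lfloor\alpha n\rfloor,\quad k=\lfloor\tau n\rfloor,\quad
s=\sqrt{\tau(1-\tau)},\quad \xi=\frac\omega2,\quad r=\frac\xi{\xi+s}<1 .
$$
Then $0<\xi<\alpha$, and \eqref{G} can be rewritten as
\begin{equation}\label{xi}
(\alpha-\xi)(1-\alpha-\xi)=(\xi+s)^2 .
\end{equation}

Let $J$ be the set of words of weight $w$. For $x,x'\in J$ write
$i=d(x,x')/2$. Each word of $J$ has $v_i=\binom wi\binom{n-w}i$ words of $J$ at
distance $2i$. The Hahn polynomials $Q_0,\dots,Q_w$, with $\deg Q_j=j$ and
$Q_j(0)=1$, are the orthogonal polynomials for
$$
\langle f,g\rangle=|J|^{-1}\sum_{i=0}^wv_if(i)g(i).
$$
We need only the following textbook facts, which express the spectral
decomposition of the Johnson graph \cite[\S\,4.2]{D}, \cite{MRRW}. The matrix
$\bigl(Q_j(i)\bigr)_{x,x'\in J}$ is positive semidefinite;
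$\langle Q_j,Q_j\rangle=1/m_j$, where $m_j=\binom nj-\binom n{j-1}$; and for
$0\le i<w$
\begin{equation}\label{rec}
\begin{gathered}
b_iQ_j(i+1)+i^2Q_j(i-1)=(b_i+i^2-\lambda_j)Q_j(i),\\
b_i=(w-i)(n-w-i),\qquad\lambda_j=j(n+1-j).
\end{gathered}
\end{equation}
Note that $\lambda_j\le\lambda_k=s^2n^2+O(n)$ for $j\le k$. Let $a\in(0,w)$ be
the smallest zero of $Q_k$.

\medskip

L e m m a \ 2. 1) {\it There is an integer $\ell=\xi n+o(n)$ such that
$0<Q_j(i)\le r^{i-\ell}Q_j(\ell)$ for all $j\le k$ and $0\le i\le\ell$.}

2) {\it We have $a\le\xi n+o(n)$.}

\medskip

P r o o f. 1) The function $\psi(i)=(1-r)b_i-(1/r-1)i^2$ decreases on $[0,w]$.
The limit of $n^{-2}\psi(un)$ is strictly decreasing in $u\in[0,\alpha]$, and by
\eqref{xi} it equals $s^2$ at $u=\xi$. Hence the largest integer $\ell\le w$
with $\psi(\ell)\ge\lambda_k$ is $\xi n+o(n)$.

We claim that $Q_j(i+1)\ge rQ_j(i)>0$ for $0\le i<\ell$. By induction
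$i^2Q_j(i-1)\le i^2Q_j(i)/r$, both sides being zero when $i=0$. So \eqref{rec}
gives
$$
b_iQ_j(i+1)\ge\bigl(rb_i+\psi(i)-\lambda_j\bigr)Q_j(i)\ge rb_iQ_j(i).
$$
This proves the claim, and part 1) follows.

2) The function $\sqrt{(\alpha-u)(1-\alpha-u)}-u$ is strictly decreasing and
equals $s$ at $\xi$. For any small $\eta>0$ its values on
$I=[\xi+\eta,\xi+2\eta]\subset(0,\alpha)$ thus lie in $(0,s)$. Consequently
there is $\theta\in(0,1)$, independent of $n$, such that
$$
b_i+i^2-\lambda_k=2i\sqrt{b_i}+\bigl(\sqrt{b_i}-i\bigr)^2-\lambda_k
\le2\theta i\sqrt{b_i},\qquad i/n\in I .
$$
Suppose that $a>(\xi+2\eta)n+1$. Then the ratios $r_i=Q_k(i+1)/Q_k(i)$ are
positive for $i\le(\xi+2\eta)n$. With $\kappa_i=i/\sqrt{b_i}$, equation
\eqref{rec} gives
$$
\frac{r_i}{\kappa_i}+\frac{\kappa_i}{r_{i-1}}\le2\theta,\qquad i/n\in I .
$$
Hence $r_{i-1}\ge\kappa_i/2$ and $r_i\le2\kappa_i$, and by the inequality of
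arithmetic and geometric means $r_i\le\theta^2r_{i-1}$. The numbers $\kappa_i$
stay between two positive constants. So the ratios stay between two positive
constants too, yet decay geometrically for $\eta n+O(1)$ steps. This is
impossible for large $n$. $\qquad\Box$

\medskip

P r o o f \ o f \ T h e o r e m \ 3. Let $K(u)$ be the positive multiple of
$\sum_{j<k}m_jQ_j(a)Q_j(u)$ with $\langle K,K\rangle=1$. Zeros of orthogonal
polynomials interlace, so $Q_j(a)>0$ for $j<k$, and the matrix $(K(i))$ is
positive semidefinite. By the Christoffel--Darboux formula \cite[Ch.~III]{Sz},
$(a-u)K(u)=cQ_k(u)$, where $c=aK(0)>0$. Thus
$$
(a+1-i)K(i)^2=cQ_k(i)K(i)+K(i)^2 .
$$
Both terms on the right define positive semidefinite matrices, by Schur's
product theorem. The second matrix has all row sums equal to $|J|$, so it
remains positive semidefinite after the all-ones matrix is subtracted.
Therefore every $A\subseteq J$ satisfies
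\begin{equation}\label{LP}
|A|^2\le\sum_{x,x'\in A}(a+1-i)K(i)^2 .
\end{equation}

We now bound $K$. The polynomials $\sqrt{m_j}\,Q_j$ are orthonormal, so
\begin{equation}\label{CS}
K(i)^2\le\sum_{j<k}m_jQ_j(i)^2,\qquad m_jQ_j(i)^2\le|J|/v_i .
\end{equation}
In particular, $K(0)^2\le\binom n{k-1}\le2^{nh(\tau)}$. For the other values
we compare $K^2$ with a product distribution. Define a probability
distribution on pairs of bits by
$$
\pi(0,0)=1-\alpha-\xi,\qquad\pi(1,1)=\alpha-\xi,\qquad
\pi(0,1)=\pi(1,0)=\xi .
$$
For $x,x'\in J$ the product probability $\pi^n(x,x')$ equals
$$
\pi_i=(1-\alpha-\xi)^{n-w-i}(\alpha-\xi)^{w-i}\xi^{2i}=\pi_0r^{2i},
$$
where we used \eqref{xi}. The number $|J|v_i$ is the multinomial coefficient
with parts $n-w-i$, $w-i$, $i$, $i$. By Stirling's formula,
$|J|v_i\pi_i=2^{o(n)}$ whenever $i=\xi n+o(n)$. So \eqref{CS} and part 2) of
Lemma 2 give
$$
m_jQ_j(i)^2\le2^{o(n)}|J|^2\pi_i,\qquad
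j<k,\quad\ell\le i\le\max\{\ell,a+1\}.
$$
By part 1) of Lemma 2, this bound passes from $i=\ell$ to all $i<\ell$. Hence
$K(i)^2\le2^{o(n)}|J|^2\pi_i$ for every $i\le a+1$. The terms of \eqref{LP}
with $i>a+1$ are nonpositive, and in the others $a+1-i\le n$. We obtain
\begin{equation}\label{slice}
|A|^2\le n2^{nh(\tau)}|A|+2^{o(n)}|J|^2
\sum_{\substack{x,x'\in A\\0<d(x,x')\le2a+2}}\pi^n(x,x').
\end{equation}

Sum \eqref{slice} over the sets $A=(\cC+y)\cap J$, $y\in F^n$. Their sizes add
up to $M|J|$, so the left-hand sides add up to at least $M^2|J|^2/2^n$. The
first terms on the right add up to $n2^{nh(\tau)}M|J|$. This is less than half
of $M^2|J|^2/2^n$, because $R+h(\alpha)-1>h(\tau)$. Finally, a pair of codewords
at distance $d$ contributes to the last sum at most
$$
\sum_{y\in F^n}\pi^n(x+y,x'+y)=\omega^d(1-\omega)^{n-d} .
$$
Dividing by $M|J|^2$, we arrive at
$$
M2^{-n-1}\le2^{o(n)}\sum_{0<d\le2a+2}B_d\,\omega^d(1-\omega)^{n-d}.
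$$
Since $2a+2\le\omega n+o(n)$, this is \eqref{spec}. $\qquad\Box$

\bigskip

\hfill{\large\sl APPENDIX}

\medskip

P r o o f \ o f \ L e m m a \ 1. Rename the letters as $\pm1$. Put $\rho=1-2t$,
and let $W_t(y|x)=(1+\rho xy)/2$ be the BSC with crossover probability $t$. Then
$W=(1+z)W_t^2$, and so
$$
\ln\frac{W_t(y|x)}{W(y|x)}=\Ec\ln2-\beta(xy-\rho),\qquad
\beta=\frac12\ln\frac{1+\rho}{1-\rho}\ge\rho .
$$
By homogeneity we may take $A_x=1+\sigma x$ with $|\sigma|\le1$. In that case
$$
\begin{gathered}
\nu_x(y)=(1+z)(1+\sigma x)(1+\rho\sigma y)W_t(y|x),\\
|\nu_x|=(1+z)(1+\sigma x)(1+\rho^2\sigma x).
\end{gathered}
$$
Let $X$ be a uniform sign, let $Y$ be the output of $W_t$ on input $X$, and put
$\Lambda=(1+\sigma X)(1+\rho\sigma Y)\ge0$. Since
$\sum_yT(y)^2=\sum_x|\nu_x|$, inequality \eqref{letter} is equivalent to
\begin{equation}\label{goal}
{\bf E}\left[\Lambda\ln\frac{1+\rho\sigma Y}{1+\rho^2\sigma X}\right]
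\le\beta\,{\bf E}\bigl[\Lambda(XY-\rho)\bigr].
\end{equation}
On expanding $\Lambda$, the right-hand side becomes
$\beta\rho\sigma^2(1-\rho^2)$. Given $X$, the variable $Y$ has mean $\rho X$ and
variance $1-\rho^2$. So, by $\ln u\le u-1$, the left-hand side is at most
$$
{\bf E}\left[\Lambda\,\frac{\rho\sigma(Y-\rho X)}{1+\rho^2\sigma X}\right]
=\rho^2\sigma^2(1-\rho^2)\,{\bf E}\,\frac{1+\sigma X}{1+\rho^2\sigma X}
=\rho^2\sigma^2(1-\rho^2)\,\frac{1-\rho^2\sigma^2}{1-\rho^4\sigma^2}.
$$
The last fraction is at most $1$ and $\rho\le\beta$, which proves \eqref{goal}.
$\qquad\Box$

\medskip

P r o o f \ o f \ t h e \ i d e n t i t i e s \ i n \ R e m a r k \ 1. The
function $L$ of \cite{B15} is
$$
L(\omega)=2h(u)-\omega-(1-\omega)\,h\!\left(\frac{2u-\omega}{2(1-\omega)}\right),
\qquad u=\frac{1-\sqrt{1-2\omega}}2 .
$$
Here $\omega=2u(1-u)$ and $2u-\omega=2u^2$. Take two independent bits, each
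equal to $1$ with probability $u$, and compute their joint entropy by first
revealing whether they differ. This gives
$2h(u)=h(\omega)+\omega+(1-\omega)h(u^2/(1-\omega))$, that is,
$L(\omega)=h(\omega)$.

For $R=h(\tau)$, the function $\mu$ of \cite{B15} is
$$
\begin{gathered}
\mu(R,1/2,\omega)=-2(1-\omega)\log(1-\omega)-\log\tau-2(1-\tau)\log(1-\tau)\\
{}+(1-2\tau)\log(\tau-\omega+g)+\log[1-\omega-(1-2\tau)g]-2\omega\log g-2,
\end{gathered}
$$
where $2g=1-2\tau+\sqrt{(1-2\tau)^2-4\omega(1-\omega)}$. Let
$s=\sqrt{\tau(1-\tau)}$ and $\omega=G(1/2,\tau)=1/2-s$. Then
$$
g=\tfrac12-\tau=\sqrt{\omega(1-\omega)},\qquad\tau-\omega+g=s,\qquad
1-\omega-(1-2\tau)g=2s(1-\omega).
$$
Substitution gives $\mu(R,1/2,\omega)=h(\tau)+h(\omega)-1$, the case $\tau=0$
being understood as a limit. $\qquad\Box$

\end{document}
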